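\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof2}{\par\noindent{\it Proof.} }{\hfill$\diamond$\par}
\newcommand{\bull}{\text{bull}}
\newcommand{\R}{\Rightarrow}
\newcommand{\nR}{\nRightarrow}

\title{\bf For every $k$ there are finitely many $k$-vertex-critical $(P_7,\bull)$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ju, Jooken, Goedgebeur and Huang proved that there are finitely many $5$-vertex-critical $(P_6,\bull)$-free graphs. We prove that for every $k$ there are finitely many $k$-vertex-critical $(P_7,\bull)$-free graphs and, more generally, finitely many $(P_7,\bull)$-free minimal obstructions to list $k$-colouring. This gives a polynomial-time certifying algorithm for list $k$-colouring these graphs. The list statement is best possible: it fails with $P_8$ in place of $P_7$ for every $k\ge3$. We also construct infinitely many $k$-vertex-critical $(P_9,\bull)$-free graphs for every $k\ge4$. The finiteness problem for $k$-vertex-critical $(P_t,\bull)$-free graphs is thereby settled for all $k$ and all $t\ne8$. No proof uses a computer.

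{\bf Keywords.} Graph colouring; Critical graphs; List colouring; Bull-free graphs; Certifying algorithms
\end{abstract}

\section{Introduction}

Graphs are simple, and they are finite except for the auxiliary graphs that contain the infinite chains defined below. We write $P_n$ and $K_n$ for the path and the complete graph on $n$ vertices. The \emph{bull} consists of a triangle and two disjoint pendant edges. A graph is \emph{$(H_1,H_2)$-free} if none of its induced subgraphs is isomorphic to $H_1$ or $H_2$. It is \emph{$k$-vertex-critical} if its chromatic number is $k$ and drops when any vertex is deleted.

Suppose that each vertex $v$ of $G$ has a list $L(v)\subseteq\{1,\dots,k\}$. Then $G$ is \emph{$L$-colourable} if it has a proper colouring in which every vertex gets a colour from its list. The pair $(G,L)$ is a \emph{minimal $k$-obstruction} if $G$ is not $L$-colourable but all its proper induced subgraphs are. When all lists are full, these are the $(k+1)$-vertex-critical graphs.

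Forbidding a path alone rarely makes the set of critical graphs finite. There are infinitely many $5$-vertex-critical $P_5$-free graphs~\cite{HMRSV15} and, by a construction of Pokrovskiy, infinitely many $4$-vertex-critical $P_7$-free graphs~\cite{CGSZ20a}. Moreover, $5$-colouring $P_6$-free graphs and $4$-colouring $P_7$-free graphs are NP-complete~\cite{H16}.

Forbidding the bull as well helps. Maffray and Pastor~\cite{MP17} asked whether the number of $5$-vertex-critical $(P_6,\bull)$-free graphs is finite. Huang, Li and Xia~\cite{HLX} settled the $(P_5,\bull)$-free case, and Ju, Jooken, Goedgebeur and Huang~\cite{JJGH} gave a positive answer with the aid of a computer. Belavadi and Ho\`ang~\cite{BH26} then proved finiteness for $(P_5,\bull)$-free graphs and every $k$, and asked about $6$-vertex-critical $(P_6,\bull)$-free graphs. For longer paths, the closest results concern triangle-free graphs. There are finitely many $4$-vertex-critical $(P_7,K_3)$-free graphs~\cite{B21}, but infinitely many $4$-vertex-critical $(P_{11},K_3)$-free graphs~\cite{ZJSGH}.

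We extend the theorem of~\cite{JJGH} to any number of colours, to a longer path, and to lists.

\begin{theorem}\label{thm:main}
For every $k\ge1$ there are finitely many $(P_7,\bull)$-free minimal $k$-obstructions. In particular, for every $k$ there are finitely many $k$-vertex-critical $(P_7,\bull)$-free graphs.
\end{theorem}

The next theorem shows that the path cannot be lengthened in the first statement, and can be lengthened by at most one vertex in the second.

\begin{theorem}\label{thm:inf}
\begin{enumerate}[(i)]
\item For every $k\ge4$ there are infinitely many $k$-vertex-critical $(P_9,\bull)$-free graphs.
\item For every $k\ge3$ there are infinitely many $(P_8,K_3)$-free minimal $k$-obstructions.
\end{enumerate}
\end{theorem}

For $k\le3$ the $k$-vertex-critical graphs are $K_1$, $K_2$ and the odd cycles. So the only case in which we do not decide whether there are finitely many $k$-vertex-critical $(P_t,\bull)$-free graphs is $t=8$ with $k\ge4$. Our proof of Theorem~\ref{thm:main} uses compactness and gives no explicit bound on the size of the obstructions. It has the following algorithmic consequence.

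\begin{corollary}
For every fixed $k$ there is a polynomial-time algorithm that, given a $(P_7,\bull)$-free graph with lists $L(v)\subseteq\{1,\dots,k\}$, returns either an $L$-colouring or an induced subgraph of bounded size that is not $L$-colourable.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, the minimal $k$-obstructions in the class have at most $c$ vertices for some constant $c$. Testing all sets of at most $c$ vertices decides $L$-colourability, and finds the required subgraph if the answer is negative. If the answer is positive, shrink the lists to single colours one at a time, using the same test to preserve colourability.
\end{proof}

Here too $P_7$ cannot be replaced by $P_8$ unless $\mathrm{P}=\mathrm{NP}$, because list $4$-colouring is NP-complete for $P_8$-free bipartite graphs~\cite{HJP15}.

In Section~\ref{sec:pre} we show that a large minimal obstruction contains a long labelled path, which we call a chain. In Section~\ref{sec:limit} we turn an infinite chain into a highly regular limit graph. In Section~\ref{sec:proofs} we find an induced $P_7$ or bull in this graph, which proves Theorem~\ref{thm:main}. Section~\ref{sec:inf} contains the proof of Theorem~\ref{thm:inf}.

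\section{Preliminaries}\label{sec:pre}

Induced paths are written by listing their vertices in order. When we exhibit a bull, its triangle is listed first. The \emph{paw} is a triangle with one pendant edge.

\begin{lemma}[Olariu~\cite{O88}]\label{lem:paw}
A connected paw-free graph is triangle-free or complete multipartite.
\end{lemma}

The lemma extends to infinite graphs by applying it to finite connected induced subgraphs.

Let $\Lambda$ be a finite set. A \emph{$\Lambda$-chain} is a finite or infinite path $x_0x_1x_2\cdots$, not necessarily induced, with a label $\lambda(s)\in\Lambda$ on each edge $x_sx_{s+1}$, such that
\[
s<t\text{ and }\lambda(s)=\lambda(t)\quad\text{imply that}\quad x_sx_t,\ x_sx_{t+1},\ x_{s+1}x_{t+1}\text{ are non-edges.}
\]
Chains play the role of the propagation paths of Chudnovsky, Goedgebeur, Schaudt and Zhong~\cite{CGSZ20b}, which were defined for three colours and lists of size at most two. The next proof combines their method of precolouring and updating lists with a path-growing argument in the style of Gy\'arf\'as~\cite{G87}.

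\begin{lemma}\label{lem:chain}
Let $N_0=0$ and $N_{n+1}=kN_n+1$. A minimal $k$-obstruction with more than $N_n$ vertices contains a $\{1,\dots,k\}^2$-chain on $n$ vertices.
\end{lemma}
\begin{proof}
Let $(G,L)$ be a minimal $k$-obstruction with at least two vertices, and let $x\in V(G)$. For $c\in L(x)$, obtain $L^c$ by deleting $c$ from the lists of the neighbours of $x$. Then $G-x$ is not $L^c$-colourable, so it has an induced subgraph $G^c$ such that $(G^c,L^c)$ is a minimal $k$-obstruction. The vertex $x$ and the sets $V(G^c)$ together induce a graph that is not $L$-colourable, so they cover $V(G)$. Hence $|V(G^c)|\ge(|V(G)|-1)/k$ for some $c$. This $G^c$ is $L$-colourable, so it contains a vertex $x'$ whose list has changed. That is, $x'$ is adjacent to $x$ and $c\in L(x')$.

Now repeat the argument with $(G^c,L^c)$ and $x'$. Starting with more than $N_n$ vertices, we obtain a path $x_0\cdots x_{n-1}$, colours $c_0,\dots,c_{n-1}$ and decreasing list assignments $L_0,\dots,L_{n-1}$. The colour $c_t$ belongs to $L_t(x_t)$ and, if $t<n-1$, to $L_t(x_{t+1})$. For $s<t$, no remaining neighbour of $x_s$ has $c_s$ in its list under $L_t$. So $c_s=c_t$ implies that $x_s$ is adjacent to neither $x_t$ nor $x_{t+1}$. The labels $\lambda(s)=(c_s,c_{s+1})$ therefore define a chain.
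\end{proof}

\section{The limit graph}\label{sec:limit}

Let $x_0x_1\cdots$ be an infinite $\Lambda$-chain whose vertices induce a $(P_7,\bull)$-free graph $G$. We use the standard ultrafilter construction of an indiscernible sequence to obtain many copies of the chain that are joined to each other in a uniform way.

Since $G$ is infinite and has finite diameter, some vertex $z$ has infinite degree. Fix a nonprincipal ultrafilter on $\mathbb N$ that contains $\{n:x_nz\in E(G)\}$. A statement holds \emph{for most $n$} if the set of $n$ satisfying it belongs to the ultrafilter. Let $\Gamma$ be the graph with vertices $z$ and $s^i$, for $s,i\in\mathbb Z$, in which
\begin{itemize}
\item $zs^i$ is an edge if $zx_{n+s}\in E(G)$ for most $n$;
\item $s^it^i$ is an edge if $x_{n+s}x_{n+t}\in E(G)$ for most $n$;
\item for $i<j$, $s^it^j$ is an edge if for most $n$ we have $x_{n+s}x_{n'+t}\in E(G)$ for most $n'$.
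\end{itemize}
We call $s$ the \emph{type} and $i$ the \emph{index} of $s^i$. From now on, $\lambda(s)$ denotes the label that $x_{n+s}x_{n+s+1}$ has for most $n$. We write $s\sim t$ if $s^it^i$ is an edge, and $s\R t$ if $s^it^j$ is an edge for $i<j$.

Put $u^-=u^{-10}$ and $u^+=u^{10}$. The \emph{far vertices} are $z$ and all vertices $u^-$ and $u^+$. Every other vertex that we use has an index $i$ with $|i|<10$. For such $i$, the set of far neighbours of $s^i$ depends only on $s$. We call it the \emph{trace} $\tau(s)$. Thus
\[
u^-\in\tau(s)\text{ if and only if }u\R s,\qquad u^+\in\tau(s)\text{ if and only if }s\R u.
\]

\begin{lemma}\label{lem:limit}
The graph $\Gamma$ is $(P_7,\bull)$-free, $\tau(0)\ne\emptyset$, and the following hold.
\begin{enumerate}[(a)]
\item $s\sim s+1$ for every $s$.
\item If $\lambda(s)=\lambda(t)$, where $s=t$ is allowed, then $s\nR t$, $s\nR t+1$ and $s+1\nR t+1$. If also $s<t$, then $s\nsim t$, $s\nsim t+1$ and $s+1\nsim t+1$.
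\item For every far vertex $f$ there is $\ell\in\Lambda$ such that $f\notin\tau(s)\cup\tau(s+1)$ whenever $\lambda(s)=\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a finite set of types and indices $i_1<\dots<i_r$. Choose $n_1,\dots,n_r$ in turn, each sufficiently large. Require $n_h$ to behave like most $n$ in the three rules above, and like most $n'$ in the third rule for $n=n_1,\dots,n_{h-1}$. These are finitely many conditions, each satisfied by most integers. Sending $s^{i_h}$ to $x_{n_h+s}$ and $z$ to $z$ then gives an induced embedding in $G$. So every finite induced subgraph of $\Gamma$ occurs in $G$.

We have $z\in\tau(0)$, and (a) and (b) are inherited from the chain. In (c), take $\ell=\lambda(u)$ for $f=u^-$ and $\ell=\lambda(u-1)$ for $f=u^+$. For $f=z=x_a$, take the label of $x_ax_{a+1}$.
\end{proof}

By (b), the vertices of one type form a stable set. We use the following terms for types $s,t$.
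\begin{itemize}
\item They are \emph{related} if $s\R t$ or $t\R s$, and \emph{unrelated} otherwise.
\item They are \emph{matched}, or \emph{partners}, if they are unrelated and $s\sim t$. Then $s^it^j$ is an edge if and only if $i=j$.
\item We write $s\mapsto t$ if $t\R s$ and $s\nR t$. Then, for $i\ne j$, $s^it^j$ is an edge if and only if $i>j$.
\item The pair $(s,t)$ is a \emph{link} if $s,t$ are matched or $s\mapsto t$.
\item The pair $(s,t)$ is an \emph{arc} if $s\sim t$ and $s\nR t$.
\end{itemize}
Every pair $(s,s+1)$ is an arc, and every arc is a link. Types with equal traces are unrelated, and they are interchangeable in any statement involving only $\R$ and $\mapsto$.

\section{Proofs}\label{sec:proofs}

We first exclude infinite chains and then deduce Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:nochain}
For every finite set $\Lambda$, no $(P_7,\bull)$-free graph contains an infinite $\Lambda$-chain.
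\end{theorem}
\begin{proof}
Take a counterexample with $|\Lambda|$ minimum and construct $\Gamma$. By minimality, every infinite $\Lambda$-chain in $\Gamma$ uses every label infinitely often. This applies to $0^0\,1^0\,2^0\cdots$. So, by Lemma~\ref{lem:limit}(c), each far vertex is missing from the traces of arbitrarily large types.

We begin by reducing to the case in which the two types of a link have disjoint traces.

\begin{enumerate}[label=(\arabic*),series=cl]
\item\label{c:exit}
Let $(s,t)$ be a link, let $(t,w)$ be an arc, and let $f\in(\tau(s)\cap\tau(t))\setminus\tau(w)$. Then $s,t$ are matched and $(s,w)$ is an arc.

\begin{proof2}
Choose $i\in\{0,1\}$ such that $s^it^0$ is an edge. If $g\in\{w^{-5},w^5\}$ is adjacent to exactly one end of this edge, then $\{f,s^i,t^0,g,s^{-1}\}$ or $\{f,s^i,t^0,g,t^2\}$ induces a bull. In particular, $t\nR w$ gives $s\nR w$.

Suppose that $s\mapsto t$. Then $\{f,s^3,t^1,w^2,s^0\}$ induces a bull if $w\R s$, and $\{f,s^2,t^1,w^1,s^0\}$ does otherwise. So $s,t$ are matched. Finally $s\sim w$, or else $\{f,s^1,t^1,w^1,s^0\}$ induces a bull.
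\end{proof2}

\item\label{c:equal}
If $(s,t)$ is a link and $\tau(s)\cap\tau(t)\ne\emptyset$, then $s,t$ are matched and $\tau(s)=\tau(t)$.

\begin{proof2}
Let $f\in\tau(s)\cap\tau(t)$, and let $w>t$ be least with $f\notin\tau(w)$. Applying \ref{c:exit} backwards along $s,t,t+1,\dots,w$ shows that $s,t$ are matched.

Suppose, by symmetry, that $g\in\tau(t)\setminus\tau(s)$. Then $fg$ is an edge, or else $\{f,s^0,t^0,g,s^1\}$ induces a bull. Let $S_f$ be the set of types that can be reached from $t$ along matched pairs, using only types whose traces contain $f$. Define $S_g$ likewise. If $r\in S_f$ and $r+1\notin S_f$, then $f\notin\tau(r+1)$ by the first paragraph. By \ref{c:exit}, every type of $S_f$ then has an arc to $r+1$. The same holds for $S_g$.

Suppose that $r\in S_f\cup S_g$ and $w=r+1\notin S_f\cup S_g$. Then $(t,w)$ is an arc, so $f,g\notin\tau(w)$ by the first paragraph. By \ref{c:exit}, $(s,w)$ is an arc, and so $\{f,g,t^1,w^1,s^0\}$ induces a bull. Hence $S_f\cup S_g$ contains all types from $t$ on. Infinitely many of them lie outside $S_f$, and infinitely many lie outside $S_g$. So there are infinitely many $r\in S_f$ with $r+1\notin S_f$. Two of them, $r<r'$, have the same label. Then $r\sim r'+1$ contradicts Lemma~\ref{lem:limit}(b).
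\end{proof2}
\end{enumerate}

A \emph{block} is a component of the graph on the types whose edges are the matched pairs with equal traces.

\begin{enumerate}[resume*=cl]
\item\label{c:block}
Let $p,q$ lie in different blocks, and let $(p,q)$ or $(q,p)$ be an arc. Then $p\sim r$ for every $r$ in the block of $q$.

\begin{proof2}
The traces of $p$ and $q$ differ, so they are disjoint by \ref{c:equal}. By induction along the block, we may assume that $r$ is a partner of $q$. Suppose that $p\nsim r$. If there is $f\in\tau(q)$, choose $h\in\{0,2\}$ with $r^h$ nonadjacent to $p^1$. Then $\{f,q^1,r^1,p^1,r^h\}$ induces a bull. If $\tau(q)=\emptyset$, take $f\in\tau(p)$. Then $r^1q^1p^1f\,p^2q^2r^2$ is an induced $P_7$.
\end{proof2}

\item\label{c:max}
Every block has a largest type.

\begin{proof2}
By \ref{c:block} and Lemma~\ref{lem:limit}(b), the types $r$ in a block with $r+1$ outside it have distinct labels. So a block with no largest type contains all sufficiently large types. Its trace is therefore empty. As $\tau(0)\ne\emptyset$, there is a largest type $p$ outside the block. By \ref{c:block}, $p\sim r$ for all $r>p$. This is impossible when $\lambda(r)=\lambda(p)$.
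\end{proof2}
\end{enumerate}

Let $t_0$ be the largest type in the block of $0$, and let $t_{n+1}$ be the largest type in the block of $t_n+1$. These types increase and lie in distinct blocks, and $t_n\sim t_{n+1}$ by \ref{c:block}. Parts (b) and (c) of Lemma~\ref{lem:limit} hold for this sequence with $t_{n+1}$ in place of $t_n+1$. Indeed, the statements about $\R$ and $\tau$ hold because $\tau(t_{n+1})=\tau(t_n+1)$. If $n<m$ and $\lambda(t_n)=\lambda(t_m)$, then by \ref{c:block}, $t_n\sim t_{m+1}$ would give $t_n\sim t_m+1$, and $t_{n+1}\sim t_{m+1}$ would give $t_n+1\sim t_m+1$. In particular, $t_0^0t_1^0\cdots$ is a $\Lambda$-chain, so it uses every label infinitely often.

From now on a \emph{type} means one of the $t_n$, and we rename $t_n$ as $n$. We keep all far vertices. A \emph{step} is a pair $(s,s+1)$. Parts (a) and (b) of Lemma~\ref{lem:limit} remain true. By \ref{c:equal} and Lemma~\ref{lem:limit}(c) we also have the following.

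\begin{enumerate}[resume*=cl]
\item\label{c:disj}
The two types of a link have disjoint traces, not both empty.

\item\label{c:miss}
For each far vertex $f$ there are infinitely many $s$ with $f\notin\tau(s)\cup\tau(s+1)$.
\end{enumerate}

The proofs of \ref{c:cyc}--\ref{c:same} rest on \ref{c:disj} and do not involve steps. They therefore remain valid when the order of the indices is reversed, which reverses $\R$ and $\mapsto$. We call this \emph{mirror symmetry}.

\begin{enumerate}[resume*=cl]
\item\label{c:cyc}
If $a\mapsto b\mapsto c$, then $c\mapsto a$.

\begin{proof2}
Since $c^-\in\tau(b)$, we have $c\nR a$ by \ref{c:disj}. If also $a\nR c$, then $c^6b^7c^3b^4a^5b^1a^2$ is an induced $P_7$.
\end{proof2}

\item\label{c:nest}
If $a,b$ are matched, and $b\mapsto c$ or $c\mapsto b$, then $a,c$ are unrelated and $\tau(a)\subseteq\tau(c)$.

\begin{proof2}
By mirror symmetry, let $b\mapsto c$. Again $c\nR a$ by \ref{c:disj}. If $a\R c$, then $b\mapsto c\mapsto a$, so $a\mapsto b$ by \ref{c:cyc}, a contradiction. If $f\in\tau(a)\setminus\tau(c)$, then $b^1a^1f\,a^3b^3c^2b^4$ is an induced $P_7$.
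\end{proof2}

\item\label{c:drop}
If $p,r$ are unrelated and have a common partner $q$, then $\tau(p)=\tau(r)$ or $p,r$ are matched.

\begin{proof2}
Otherwise we may take $f\in\tau(p)\setminus\tau(r)$, and $r^1q^1p^1f\,p^2q^2r^2$ is an induced $P_7$.
\end{proof2}
\end{enumerate}

A triple $(x,m,y)$ is \emph{tight} if $m$ is a partner of both $x$ and $y$, and $x\R y$. Then either $y\R x$ or $y\mapsto x$. In the second case $\tau(m)=\emptyset$, by \ref{c:nest} and \ref{c:disj}.

\begin{enumerate}[resume*=cl]
\item\label{c:same}
If $(x,m,y)$ is tight, then $x$ and $y$ have the same partners.

\begin{proof2}
By mirror symmetry, it suffices to consider a partner $w$ of $x$. It is unrelated to $y$, by \ref{c:disj} if $y\R x$ and by \ref{c:nest} otherwise. Suppose that $w\nsim y$. If $y\R x$ and $x\nsim y$, then $w^1x^1y^2x^3y^1x^2w^2$ is an induced $P_7$. So $y\mapsto x$ or $x\sim y$.

In both cases $\tau(m)=\emptyset$, since if $x\sim y$ and $f\in\tau(m)$, then $\{x^1,m^1,y^1,f,y^2\}$ induces a bull. So if $w\sim m$, then $m$ is a common partner of $w$ and $y$. This contradicts \ref{c:drop}, because $x^-\in\tau(y)\setminus\tau(w)$. Hence $w\nsim m$. Now $\{x^1,m^1,y^1,w^1,x^0\}$ induces a bull if $x\sim y$, and otherwise $y^1m^1x^1y^2m^2x^2w^2$ is an induced $P_7$.
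\end{proof2}

\item\label{c:noout}
If $(x,m,y)$ is tight, then there is no type $b$ with $x\mapsto b$.

\begin{proof2}
Suppose that $x\mapsto b$. If $y\mapsto x$, then $b\mapsto y$ by \ref{c:cyc}, and $m^3x^3b^1y^0b^4y^2m^2$ is an induced $P_7$. So $y\R x$. Now $b$ is unrelated to $y$ by \ref{c:disj}, and to $m$ by \ref{c:nest}. Also $x\nsim y$, or else $\{x^2,m^2,y^2,b^1,x^0\}$ induces a bull.

Let $a=b+1$. If $b\mapsto a$, then $a\mapsto x$ by \ref{c:cyc}. So $a$ is also unrelated to $y$ and $m$, and $m^0y^0x^4b^2a^1b^5a^3$ is an induced $P_7$. Hence $a,b$ are matched. By \ref{c:nest}, $a$ is unrelated to $x$, and $\tau(m)\subseteq\tau(b)$. The inclusion shows that $a$ is unrelated to $m$. Each of the four remaining cases gives an induced $P_7$:
\[
\begin{array}{ll@{\qquad}ll}
a,y\text{ unrelated:}& a^3b^3x^4y^1x^2y^4x^1; & y\mapsto a\text{:}& m^1y^1x^4b^2a^2y^4a^3;\\[2pt]
a\R y\text{ and }y\R a\text{:}& b^3a^3y^2a^1b^1x^2b^0; & a\mapsto y\text{:}& b^3a^3y^2m^2x^2b^1a^1.
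\end{array}
\]
\end{proof2}
\end{enumerate}

A \emph{component} now means a component of the graph on the types whose edges are the matched pairs. It is \emph{tight} if it contains a tight triple. A complete multipartite component contains at most $|\Lambda|$ steps. Indeed, if $s<t$ and $\lambda(s)=\lambda(t)$, then $s$ is a partner of neither $t$ nor $t+1$.

\begin{enumerate}[resume*=cl]
\item\label{c:tight}
Let $(x,m,y)$ be tight. Then $y\mapsto x$, and the component $K$ of $m$ is complete bipartite. The types on the side of $m$, called \emph{middles}, have empty trace. The others, called \emph{ends}, have trace $\tau(x)$ or $\tau(y)$.

\begin{proof2}
Let $v\notin\{x,y\}$ be a partner of $m$. Suppose that $v$ is unrelated to both $x$ and $y$. Then $y^+\in\tau(x)\setminus\tau(v)$. So $v$ is a partner of $x$ by \ref{c:drop}, and of $y$ by \ref{c:same}. By \ref{c:disj} there is $f\in\tau(m)\cup\tau(v)$, and $\{x^1,m^1,v^1,f,y^2\}$ induces a bull. Hence $v$ is related to $x$ or $y$, and by \ref{c:same} it has the same partners as $x$. The argument applies with any partner of $x$ in place of $m$. So $K$ is complete bipartite.

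Suppose that $x,y,v$ are pairwise related. If $\R$ holds in both directions on all three pairs, then $\{x^1,y^2,v^3,m^1,m^2\}$ induces a bull. Otherwise one pair is joined by $\mapsto$, and then all three are, by \ref{c:disj}. They form a directed cycle by \ref{c:cyc}, contrary to \ref{c:noout}. So $v$ is unrelated to $x$ or $y$, and has the same trace as that type by \ref{c:drop}.

Finally, suppose that $y\R x$. By \ref{c:noout}, no end $p$ satisfies $p\mapsto b$ for any $b$. Nor does a middle: by \ref{c:nest}, $b$ would be unrelated to $y$ although $y^+\in\tau(x)\subseteq\tau(b)$. So all steps from $x$ on lie in $K$, which is impossible. Hence $y\mapsto x$, and all middles have empty trace.
\end{proof2}

\item\label{c:many}
Infinitely many steps satisfy $s\mapsto s+1$.

\begin{proof2}
Otherwise one component $K$ contains all large types. It is not complete multipartite, and so it is not tight. By \ref{c:drop}, the two endvertices of every induced $P_3$ of $K$ have equal traces. By \ref{c:disj}, $K$ is then paw-free, and so it is triangle-free by Lemma~\ref{lem:paw}. Thus $\tau(s)=\tau(s+2)$ for all large $s$. This contradicts \ref{c:disj} and \ref{c:miss}.
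\end{proof2}
\end{enumerate}

List these steps in order as $b_1\mapsto c_1$, $b_2\mapsto c_2,\dots$, where $c_j=b_j+1$. The types $c_j$ and $b_{j+1}$ have nonempty traces and lie in one component $K_j$.

\begin{enumerate}[resume*=cl]
\item\label{c:cases}
For every $j$ one of the following holds:
\begin{enumerate}[(A)]
\item $\tau(c_j)=\tau(b_{j+1})$;
\item some matched pair has traces $\tau(c_j)$ and $\tau(b_{j+1})$;
\item $K_j$ is tight, $c_j$ and $b_{j+1}$ are ends of $K_j$, and $b_{j+1}\mapsto c_j$.
\end{enumerate}

\begin{proof2}
If $K_j$ is tight, then $c_j\mapsto b_{j+1}$ is excluded by \ref{c:noout}, since $b_{j+1}\mapsto c_{j+1}$. So \ref{c:tight} gives (A) or (C). Otherwise take a shortest path in $K_j$ from a type with trace $\tau(c_j)$ to a type with trace $\tau(b_{j+1})$. By \ref{c:drop}, it has at most one edge.
\end{proof2}

\item\label{c:triple}
If $a\mapsto b\mapsto c\mapsto a$, then exactly one or two of $a\sim b$, $b\sim c$, $c\sim a$ hold.

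\begin{proof2}
If all hold, then $\{a^1,b^1,c^1,b^0,b^2\}$ induces a bull. If none holds, then $c^5a^2c^4b^5c^1b^3a^5$ is an induced $P_7$.
\end{proof2}

\item\label{c:noA}
Case (A) never occurs.

\begin{proof2}
Call $p$ \emph{cyclic} if $b\mapsto p\mapsto a$ for some $a,b$. Then $a\mapsto b$ by \ref{c:cyc}. By \ref{c:nest} and \ref{c:disj}, all partners of $p$ have empty trace. By \ref{c:cyc}, \ref{c:noout} and \ref{c:tight}, $p$ lies in no tight component. So (A) holds for $j$ whenever $c_j$ is cyclic. Conversely, if (A) holds for $j$, then $b_j\mapsto c_j\mapsto c_{j+1}\mapsto b_j$, so $c_{j+1}$ is cyclic. Thus, if the claim fails, then for all large $j$ case (A) holds and $c_j$ is cyclic. We consider only such $j$.

We show that
\[
\text{if }b\mapsto c_j,\text{ then }b\sim c_j\text{ if and only if }b\sim b_{j+1}.\tag{$*$}
\]
By \ref{c:drop} and \ref{c:disj}, the traces of $c_j,c_j+1,\dots,b_{j+1}$ alternate between $\tau(c_j)$ and $\emptyset$. If $(*)$ fails, there are therefore $p,q\in K_j$ with trace $\tau(c_j)$ and a common partner $d$, such that $b\sim p$ and $b\nsim q$. We have $b\nsim d$, as otherwise $(p,d,b)$ is tight. Take $a$ with $p\mapsto a$. Then $a\mapsto b$, and $q^1d^1p^1b^1a^2p^3d^3$ is an induced $P_7$. This proves $(*)$.

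In particular, $b_j\mapsto b_{j+1}$ and $b_j\sim b_{j+1}$. Suppose that $b\mapsto b_j$ and $b\sim b_j$. By \ref{c:cyc} and \ref{c:triple}, we have $b_{j+1}\mapsto b$ and $b_{j+1}\nsim b$. In the same way, $b_{j+3}\mapsto b_{j+1}$ and $b_{j+3}\nsim b_{j+1}$. A third application gives $b\mapsto b_{j+3}$ and $b\sim b_{j+3}$.

Choose large $u<v$ with $u\equiv v\pmod3$ and $\lambda(b_u)=\lambda(b_v)$. By induction, $b_u\mapsto b_{v+1}$ and $b_u\sim b_{v+1}$. Then $(*)$ gives $b_u\sim c_v=b_v+1$, contrary to Lemma~\ref{lem:limit}(b).
\end{proof2}

\item\label{c:fork}
If $y\mapsto x$, $y\mapsto c$, and $x$ has a partner $m$ with $c\nR m$, then $\tau(x)\subseteq\tau(c)$.

\begin{proof2}
Since $x^-,c^-\in\tau(y)$, the types $x,c$ are unrelated by \ref{c:disj}. The types $m,y$ are unrelated by \ref{c:nest}. If $f\in\tau(x)\setminus\tau(c)$, then $m^5x^5f\,x^3y^4c^1y^2$ is an induced $P_7$.
\end{proof2}

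\item\label{c:onlyC}
For all large $j$, case (C) holds and $\tau(c_j)=\tau(c_{j+1})$.

\begin{proof2}
We always have $\tau(c_j)\subseteq\tau(c_{j+1})$, by \ref{c:nest} in case (B) and by \ref{c:fork} in case (C). In case (B) the inclusion is strict, as $b_{j+1}^+\in\tau(c_{j+1})\setminus\tau(c_j)$. It thus suffices to show that $\tau(c_j)$ takes finitely many values.

Let $u<v$ satisfy $\lambda(b_u)=\lambda(b_v)$ and $\lambda(c_u)=\lambda(c_v)$. By Lemma~\ref{lem:limit}(b), $b_u\nR c_v$ and $c_u\nR c_v+1$. Since $b_u^+\in\tau(c_u)\subseteq\tau(c_v)$, we get $b_u\mapsto c_v$. By \ref{c:noA}, $c_v\ne b_{v+1}$, so $c_v+1$ is a partner of $c_v$. Now \ref{c:fork} gives $\tau(c_v)\subseteq\tau(c_u)$. Hence there are at most $|\Lambda|^2$ values.
\end{proof2}
\end{enumerate}

We finish the proof using only subscripts large enough for \ref{c:onlyC}. Put $x_j=c_j$ and $y_j=b_{j+1}$, and let $m_j$ be a middle of $K_j$. Then $x_{j+1}=y_j+1$, and $y_j\mapsto x_l$ for all $j,l$. The types $x_j$ are pairwise unrelated. So are the types $y_j$, by \ref{c:disj}, since $y_l^+\in\tau(x_j)$. Unrelated types that satisfy $\sim$ are partners. Hence $x_j\nsim x_l$ and $y_j\nsim y_l$, and $m_j\sim p$ holds exactly for the ends $p$ of $K_j$.

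The step $(c_j,c_j+1)$ lies in $K_j$, so by \ref{c:tight} each component occurs only finitely often among the $K_j$. Call $u$ \emph{final} if $K_j\ne K_u$ for all $j>u$. There are infinitely many final subscripts.

We claim that if $u$ is final, then $y_u\sim x_j$ for all $j>u$. This holds for $j=u+1$. Suppose that $y_u\sim x_j$ and $y_u\nsim x_{j+1}$. If $K_j=K_{j+1}$, then
\[
x_{j+1}^3\,m_j^3\,x_j^3\,y_u^3\,x_j^1\,y_u^2\,m_u^2
\]
is an induced $P_7$. Otherwise the only possible chord of the path
\[
m_u^0\,y_u^0\,x_j^0\,m_j^0\,y_j^0\,x_{j+1}^0\,m_{j+1}^0
\]
is $x_j^0y_j^0$. So either this path is induced or its five inner vertices induce a bull. This proves the claim.

Choose final $u<v$ with $\lambda(y_u)=\lambda(y_v)$. Then $y_u\sim x_{v+1}=y_v+1$, contrary to Lemma~\ref{lem:limit}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there are arbitrarily large $(P_7,\bull)$-free minimal $k$-obstructions, and let $\Lambda=\{1,\dots,k\}^2$. By Lemma~\ref{lem:chain}, for every $n$ there is a $(P_7,\bull)$-free graph on $\{0,\dots,n\}$, with labels that make $0,1,\dots,n$ a $\Lambda$-chain. For each $n$ there are finitely many such labelled graphs, and deleting the last vertex of one gives another. K\H{o}nig's lemma yields an infinite $\Lambda$-chain in a $(P_7,\bull)$-free graph, contrary to Theorem~\ref{thm:nochain}.
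\end{proof}

\section{Infinite families}\label{sec:inf}

Our first family is built on the Andr\'asfai graphs. Like Pokrovskiy's family~\cite{CGSZ20a}, it is arranged on a circle that three colour classes just fail to cover.

\begin{proof}[Proof of Theorem~\ref{thm:inf}(i)]
For $r\ge1$, let $A$ be the Andr\'asfai graph on $\mathbb Z_{6r+2}$, in which two vertices are adjacent when their circular distance is at least $2r+1$. It is triangle-free, since $3(2r+1)>6r+2$.

The non-neighbours of $0$ form two stable sets $\{1,\dots,2r\}$ and $\{-1,\dots,-2r\}$, and $i$ is adjacent to $-j$ exactly when $i+j\ge2r+1$. This bipartite graph has a perfect matching. As $A$ is vertex-transitive, its stable sets therefore have at most $2r+1$ vertices. The bipartite graph also has nested neighbourhoods, so it has no induced matching with two edges. Hence $0$ is not the middle vertex of an induced $P_7$, and $A$ is $P_7$-free.

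Split $V(A)$ into the $3r+1$ pairs $\{2i-1,2i\}$. Obtain $A'$ by adding, for each pair, a vertex $d_i$ adjacent exactly to that pair. The graph $A'$ is triangle-free.

Suppose that $A'$ has an induced $P_9$. Some inner vertex of it is a new vertex, and by rotation we may assume that this is $d_0$. Its neighbours on the path are $0$ and $-1$. The only vertex adjacent to $0$ and not to $-1$ is $4r+1$, and the only vertex adjacent to $-1$ and not to $0$ is $2r$. These two vertices are adjacent, so $0$ or $-1$ is an end of the path. By reflection, we may assume that the path begins with $0,d_0,-1,2r$. Its last four vertices are adjacent to neither $0$ nor $2r$. So each of them is a new vertex or lies in the stable set $\{1,\dots,2r-1\}$. Such vertices induce a graph whose components have at most three vertices, a contradiction.

Obtain $G_r$ from $A'$ by giving each $d_i$ an adjacent twin $d_i'$. Neither $P_9$ nor the bull has adjacent twins, so $G_r$ is $(P_9,\bull)$-free. In a $3$-colouring of $G_r$ every pair $\{2i-1,2i\}$ would be monochromatic. Each colour would then appear on an even number of vertices of $A$, and so on at most $2r$ of them. Hence $G_r$ is not $3$-colourable.

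On the other hand, take the colour classes $\{0,\dots,2r\}$, $\{2r+1,\dots,4r\}$ and $\{4r+1,\dots,6r+1\}$ in $A$. All pairs except $\{-1,0\}$ are monochromatic, so the colouring extends to $G_r-\{d_0,d_0'\}$. By rotation, every $G_r-\{d_i,d_i'\}$ is $3$-colourable. Thus a $4$-vertex-critical induced subgraph of $G_r$ has at least $3r+1$ vertices. Adding $k-4$ universal vertices makes it $k$-vertex-critical and creates no induced $P_9$ or bull.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}(ii)]
Let $F_n$ consist of the path $x_1m_1y_1x_2m_2y_2\cdots x_nm_ny_n$ and all edges $x_jy_i$ with $j<i$. Thus $y_i$ is adjacent to $x_j$ exactly when $j<i$ or $j=i+1$, and $F_n$ is triangle-free. Give $x_i,m_i,y_i$ the lists $\{1,2\},\{2,3\},\{1,3\}$, except that $x_1$ gets $\{2\}$ and $y_n$ gets $\{3\}$.

The colours $2,3,1,2,3,1,\dots$ are forced along the path, and they leave no colour for $y_n$. If a vertex is deleted, colour $x_i,m_i,y_i$ with $2,3,1$ before it and with $1,2,3$ after it. This colouring is proper. So $F_n$ with these lists is a minimal $k$-obstruction for every $k\ge3$. It remains to exclude an induced path $v_1\cdots v_8$.

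Suppose first that some $m_i$ is an inner vertex of this path. The other vertices of $F_n$ adjacent to neither $x_i$ nor $y_i$ form the set
\[
W=\{m_j:j\ne i\}\cup\{y_j:j\le i-2\}\cup\{x_j:j\ge i+2\},
\]
which induces a graph of maximum degree at most one. So the path has at most three vertices on each side of $x_im_iy_i$. It must then have three on one side and two on the other. The vertices following $x_i$ and $y_i$ are nonadjacent, so they are $(y_{i-1},x_{i-1})$, $(y_{i+1},x_{i+1})$ or $(y_{i-1},x_{i+1})$. The only neighbours of $y_{i-1}$ and $x_{i+1}$ in $W$ are $m_{i-1}$ and $m_{i+1}$ respectively, and these have no neighbours in $W$. In the first two cases one side therefore has a single vertex. In the third case both sides have at most two. Each case is a contradiction.

So no $m_i$ is an inner vertex, and we may assume that $v_2,v_4,v_6\in\{y_1,\dots,y_n\}$. Within $\{x_1,\dots,x_n\}$, the neighbourhood of $y_i$ is contained in that of $y_j$ whenever $j\ge i+2$. The neighbourhood of $v_6$ is incomparable with those of $v_2$ and $v_4$, and that of $v_4$ is not contained in that of $v_2$. Hence $(v_2,v_4,v_6)=(y_{i-1},y_{i+1},y_i)$ for some $i$, which forces $v_7=x_{i+1}$. Then $v_8$ is either $m_{i+1}$, which is adjacent to $v_4$, or some $y_j$ with $j\ge i+2$, which is adjacent to $v_5$. So $F_n$ is $P_8$-free.
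\end{proof}

\begin{thebibliography}{99}

\bibitem{BH26} M. Belavadi and C. T. Ho\`ang. Structural description of (bull, house)-free graphs. arXiv:2604.27594, 2026.

\bibitem{B21} F. Bonomo-Braberman, M. Chudnovsky, J. Goedgebeur, P. Maceli, O. Schaudt, M. Stein and M. Zhong. Better 3-coloring algorithms: excluding a triangle and a seven vertex path. \emph{Theoret. Comput. Sci.} 850:98--115, 2021.

\bibitem{CGSZ20a} M. Chudnovsky, J. Goedgebeur, O. Schaudt and M. Zhong. Obstructions for three-coloring graphs without induced paths on six vertices. \emph{J. Combin. Theory Ser. B} 140:45--83, 2020.

\bibitem{CGSZ20b} M. Chudnovsky, J. Goedgebeur, O. Schaudt and M. Zhong. Obstructions for three-coloring and list three-coloring $H$-free graphs. \emph{SIAM J. Discrete Math.} 34:431--469, 2020.

\bibitem{G87} A. Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastos. Mat.} 19:413--441, 1987.

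\bibitem{HMRSV15} C. T. Ho\`ang, B. Moore, D. Recoskie, J. Sawada and M. Vatshelle. Constructions of $k$-critical $P_5$-free graphs. \emph{Discrete Appl. Math.} 182:91--98, 2015.

\bibitem{H16} S. Huang. Improved complexity results on $k$-coloring $P_t$-free graphs. \emph{European J. Combin.} 51:336--346, 2016.

\bibitem{HJP15} S. Huang, M. Johnson and D. Paulusma. Narrowing the complexity gap for colouring $(C_s,P_t)$-free graphs. \emph{Comput. J.} 58:3074--3088, 2015.

\bibitem{HLX} S. Huang, J. Li and W. Xia. Critical $(P_5,\text{bull})$-free graphs. arXiv:2211.04179, 2022.

\bibitem{JJGH} Y. Ju, J. Jooken, J. Goedgebeur and S. Huang. There are finitely many $5$-vertex-critical $(P_6,\text{bull})$-free graphs. arXiv:2504.14134, 2025.

\bibitem{MP17} F. Maffray and L. Pastor. 4-coloring $(P_6,\text{bull})$-free graphs. \emph{Discrete Appl. Math.} 231:198--210, 2017.

\bibitem{O88} S. Olariu. Paw-free graphs. \emph{Inform. Process. Lett.} 28:53--54, 1988.

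\bibitem{ZJSGH} Y. Zhou, J. Jooken, B. Shan, J. Goedgebeur and S. Huang. Three-coloring triangle-free graphs without long forbidden paths. arXiv:2512.12349, 2025.

\end{thebibliography}

\end{document}
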